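\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example Part}
\def\F{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity Region of\\ Weakly Secure Multi-Threshold Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a master node that stores $K$ independent messages in $N$ storage nodes. Message $k$ must be recoverable from any $t_k$ nodes, and prescribed messages, or groups of messages, must stay hidden from prescribed numbers of nodes. The model contains weakly secure symmetric multilevel diversity coding and multiple threshold schemes under weak security, for which the optimal storage has been known only for special parameters. For nodes of equal size, we determine the capacity region for all thresholds, all message sizes and all privacy requirements of this kind. An $N$-step recursion gives the least storage and the least randomness, and one linear scheme attains both. For nodes of unequal sizes, we determine the entire region when the protected messages have perfect thresholds. We also settle a conjecture of Guo, Tian, Liu and Yeung on the optimality of superposition coding: it holds when no message is empty, and it fails in general. In the achievable scheme, the nodes hold evaluations of layers of polynomials, and each message is a generic linear function of all the layers up to its threshold. Hall's theorem shows that one such choice meets all the requirements at once.
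\end{abstract}

\section{Introduction}

A distributed storage system rarely holds data of a single kind. Some files must survive the loss of most nodes, while others need little redundancy. Some must remain confidential when several nodes are compromised, while others are public. All of them compete for the same storage.

For one file, the classical tool is threshold secret sharing \cite{shamir,blakley}. For several files, the simplest solution is to encode each one separately and divide every node among them. This is called \emph{superposition coding}. Without privacy requirements the problem is symmetric multilevel diversity coding (SMDC) \cite{albanese,roche}, and Yeung and Zhang \cite{yz} proved that superposition is optimal. It remains optimal when all messages are jointly hidden from the same number of nodes \cite{bala,jiang}. Joint secrecy of several secrets has also long been studied in cryptography \cite{kgh,blundo}.

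The picture changes under \emph{weak} security \cite{bhattad}, where each message only has to be hidden on its own. One message can then serve as a key for another. Guo, Tian, Liu and Yeung \cite{gtly} introduced weakly secure SMDC and found exactly when superposition minimizes the total storage. They also found the rate region for one family of parameters in which it does not. The minimum storage for general parameters was left open, and they conjectured that their condition makes superposition optimal for the whole rate region. Another family of parameters was studied in \cite{sliding}. Wu, Liu and Kang \cite{wlk-multi} considered any number of secrets per threshold, each hidden from one node fewer than its threshold. They determined three efficiency measures, but obtained the information ratio, the largest share size over the smallest secret size, only in three cases.

A small example shows what can be gained. There are three nodes and five messages in $\mathbf{GF}(7)$. Message $W_1$ has threshold two, and $W_2,\dots,W_5$ have threshold three. Each must be hidden from every set of nodes below its threshold. Separate Shamir schemes need five symbols per node. Instead, the master node solves
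\[
W_1=u_0,\quad W_2=v(4),\quad W_3=v(5),\quad W_4=v(6),\quad W_5=v(0)+u_1
\]
for $u(x)=u_0+u_1x$ and a polynomial $v$ of degree at most two. Node $n\in\{1,2,3\}$ stores $u(n)$ and $v(n)$. The five coefficients are independent and uniform. Hence one node learns nothing about $u_0$, and two nodes learn nothing about the value of $v$ at any other single point. Two symbols per node suffice, and no random key is used.

In this paper we solve the problem for nodes of equal size and arbitrary parameters. The scheme builds on an idea of Khalesi, Mirmohseni and Maddah-Ali \cite{kmm} for distributed multi-user secret sharing. They let the same stored symbols carry many messages, obtain these symbols by solving one linear system, and prove the system nonsingular by Hall's theorem and a generic choice of coefficients. We use the form of this argument given in \cite{wlk-perfect}, in which the decoding matrix is filled with indeterminates. In those works each message is read from one fixed set of nodes, so the stored symbols can be independent. Here \emph{every} set of $t_k$ nodes must decode, and the stored symbols must be redundant. We therefore apply the idea to the coefficients of the layered Reed--Solomon code of \cite{albanese,roche}, and let message $k$ ``access'' all layers up to $t_k$. The converse extracts, from an arbitrary scheme, layer sizes that satisfy exactly the Hall conditions needed by this construction.

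Compared with \cite{gtly,sliding,wlk-multi}, our results (i) give the minimum storage for all parameters, including joint and partial privacy requirements, (ii) give the minimum randomness at the same time, (iii) give the entire region of node sizes for perfect thresholds, and (iv) decide the conjecture of \cite{gtly}.

\noindent{\bf Notations:} We write $[n]=\{1,\dots,n\}$, $[n_1:n_2]=\{n_1,\dots,n_2\}$ and $x^+=\max(x,0)$. Empty sums are zero. For an index set $\cS$, $W_{\cS}=(W_k)_{k\in\cS}$ and $R(\cS)=\sum_{k\in\cS}R_k$, and likewise for other symbols. Entropies are in units of $\log|\F|$, where $\F$ is the field in use. A \emph{polymatroid} is a monotone submodular set function $h$ with $h(\emptyset)=0$, and $h(A|B)=h(A\cup B)-h(B)$.

\section{System Model}\label{sec:model}

The system has a master node, $N$ storage nodes and $K$ messages. Message $k$ has a threshold $t_k\in[N]$ and a rate $R_k\ge0$. For $r\in[0:N]$, let
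\[
\cL_r\triangleq\{k\in[K]:t_k\le r\}
\]
be the set of messages that any $r$ nodes must recover.

\begin{definition}
A \emph{privacy profile} assigns a number $\Delta(\cS,z)\in[0,R(\cS)]$ to every $\cS\subseteq[K]$ and $z\in[0:N-1]$, with $\Delta(\cS,0)=R(\cS)$. It is the uncertainty about $W_{\cS}$ that must remain after any $z$ nodes are observed. Values for $z\ge1$ that we do not specify are zero.
\end{definition}

Thus $\Delta(\cS,z)=R(\cS)$ asks that $W_{\cS}$ be completely hidden from $z$ nodes. Weak security is the case in which this is asked only for singletons.

\textbf{Placement and retrieval phases:} A scheme of block length $M$ works over a finite field $\F$, which may depend on $M$. The messages $W_k\in\F^{m_k}$ and a key $U\in\F^{m_0}$ are independent and uniform. In the placement phase, the master node stores a function $Y_n\in\F^{M_n}$ of $(W_{[K]},U)$ in node $n$. In the retrieval phase, a reader of a set $\cT$ of $t_k$ nodes computes an estimate $\hat W_{k,\cT}$ from $Y_{\cT}$.

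\textbf{Correctness and privacy conditions:} For a sequence of schemes with $M\to\infty$, we require
\begin{align}
\mathbb{P}(\hat W_{k,\cT}\ne W_k)&\to0, && k\in[K],\ |\cT|=t_k,\label{eq:corr}\\
\liminf\tfrac1M H(W_{\cS}|Y_{\cZ})&\ge\Delta(\cS,|\cZ|), && \cS\subseteq[K],\ \cZ\subsetneq[N].\label{eq:priv}
\end{align}

\begin{definition}
Node sizes $\mu_1,\dots,\mu_N$ and a key rate $\rho$ are \emph{achievable} for $(R,\Delta)$ if some sequence of schemes satisfies \eqref{eq:corr} and \eqref{eq:priv}, with $m_k/M\to R_k$, $\limsup M_n/M\le\mu_n$ and $\limsup m_0/M\le\rho$. The \emph{capacity region} is the set of pairs $(R,\Delta)$ for which $\mu_1=\dots=\mu_N=1$ is achievable with some $\rho$.
\end{definition}

Our schemes have zero error, and they leak nothing at all whenever $\Delta(\cS,z)=R(\cS)$. The results therefore also hold in the models that require exact recovery and perfect secrecy.

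\section{Main Results: The Capacity Region of Multi-Threshold Secret Sharing}\label{sec:main}

For $z\in[0:N-1]$ and $r\in[z:N]$, define the \emph{demand}
\begin{equation}\label{eq:D}
D(r,z)\triangleq\max_{\cS\subseteq[K]}\big[\Delta(\cS,z)-R(\cS\setminus\cL_r)\big]\ \ge 0.
\end{equation}
In particular $D(r,0)=R(\cL_r)$. We call $(R,\Delta)$ \emph{admissible} if $D(z,z)=0$ for every $z$. This says that $z$ nodes are not asked to be uncertain about what they must decode. Define $a_1,\dots,a_N$, in this order, by
\begin{equation}\label{eq:rec}
a_r\triangleq\max_{0\le z<r}\ \frac{1}{r-z}\Big(D(r,z)-\sum_{t=z+1}^{r-1}(t-z)\,a_t\Big)^{+}.
\end{equation}

\begin{theorem}\label{thm:1}
If $(R,\Delta)$ is not admissible, nothing is achievable. If it is admissible, every achievable tuple satisfies
\begin{equation}\label{eq:thm1}
\frac1N\sum_{n=1}^N\mu_n\ge\sum_{t=1}^N a_t,\qquad \rho\ge\sum_{t=1}^N t\,a_t-R([K]),
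\end{equation}
and both bounds are attained simultaneously with nodes of equal size. The capacity region consists of the pairs $(R,\Delta)$ for which there are $\beta_1,\dots,\beta_N\ge0$ with $\sum_t\beta_t\le1$ and
\begin{equation}\label{eq:LP}
\sum_{t=z+1}^{r}(t-z)\,\beta_t\ge D(r,z),\qquad z\in[0:N-1],\ r\in[z:N].
\end{equation}
\end{theorem}

\emph{Weakly secure SMDC} \cite{gtly} is the case $K=N$, $t_k=k$ and $\Delta(\{k\},z_k)=R_k$, for given integers $0\le z_k<k$.

\begin{corollary}\label{cor:1}
The minimum sum rate $\sum_n\mu_n$ of weakly secure SMDC is $N\sum_r a_r$, where
\[
a_r=\max\Big\{0,\ \ \frac{R_r-\sum_{t=z_r+1}^{r-1}(t-z_r)a_t}{r-z_r},\ \ \frac{R_1+\dots+R_r-\sum_{t<r}t\,a_t}{r}\Big\}.
\]
\end{corollary}

Indeed, the other terms of \eqref{eq:rec} come from messages $k<r$. Their demands were already met at step $k$, so these terms vanish.

In a \emph{multiple threshold scheme} \cite{wlk-multi} there are $\kappa_t$ independent secrets with threshold $t$. Each is determined by any $t$ nodes and is independent of any $t-1$ nodes. The information ratio is $\max_nH(Y_n)/\min_kH(W_k)$.

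\begin{corollary}\label{cor:2}
The infimum of the information ratio is $\sum_r a_r$, where
\[
a_r=\max\Big\{\min(\kappa_r,1),\ \ \frac{\kappa_1+\dots+\kappa_r-\sum_{t<r}t\,a_t}{r}\Big\}.
\]
\end{corollary}

We turn to nodes of unequal sizes. Call a profile \emph{sharp} if, for $z\ge1$, $\Delta(\cS,z)>0$ only when $t_k=z+1$ for all $k\in\cS$. This allows any mixture of public messages and perfect threshold secrets, and secrets with the same threshold may be protected individually or in groups. For a sharp profile, put $p_1=0$ and
\begin{gather}
p_t\triangleq\max_{\cS}\Delta(\cS,t-1)\quad(t\in[2:N]),\qquad
E_s\triangleq R(\cL_s)-\sum_{t\le s}t\,p_t\quad(s\in[0:N]),\label{eq:pE}\\
e_t\triangleq\max_{0\le s\le t}E_s-\max_{0\le s\le t-1}E_s\quad(t\in[N]).\label{eq:e}
\end{gather}

\begin{theorem}\label{thm:2}
For a sharp profile, $(\mu_1,\dots,\mu_N,\rho)$ is achievable if and only if $\rho\ge\max_sE_s-E_N$ and there are $b_{t,n}\ge0$ such that
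\begin{align}
\mu_n&\ge\sum_{t=1}^N(p_t+b_{t,n}), && n\in[N],\label{eq:mu}\\
\sum_{n\in\cT}b_{t,n}&\ge e_t, && t\in[N],\ |\cT|=t.\label{eq:b}
\end{align}
\end{theorem}

By \cite{gtly}, superposition minimizes the sum rate of weakly secure SMDC if and only if
\begin{equation}\label{eq:cond}
k\le z_{k'}\ \text{ or }\ z_k=z_{k'}=0,\qquad\text{for all } k<k' \text{ with } R_k,R_{k'}>0.
\end{equation}
The conjecture in \cite{gtly} is that, under \eqref{eq:cond}, superposition attains every achievable tuple of node sizes.

\begin{theorem}\label{thm:3}
The conjecture holds if $R_k>0$ for all $k$. It is false in general. For $N=8$, $R_3=R_5=R_8=1$, $(z_3,z_5,z_8)=(0,3,5)$ and all other rates zero, the node sizes $(1,1,1,4,4,4,4,4)$ are achievable, whereas superposition needs $\mu_1+\mu_2+\mu_3\ge7/2$.
\end{theorem}

Section \ref{sec:ach} contains the achievability proofs and the proof of Theorem \ref{thm:3}. Section \ref{sec:conv} contains the converses and the proof of Corollary \ref{cor:2}.

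\begin{remark}
We add some comments on these results.
\begin{enumerate}
\item The number $a_t$ is the part of each node given to polynomials of degree less than $t$. Such a polynomial leaves $t-z$ symbols unknown to $z<t$ nodes. By \eqref{eq:LP}, different privacy requirements do not compete for these symbols. They interact only through the choice of the layer sizes.
\item Theorem \ref{thm:2} says that each level first needs one Shamir layer, as large as its largest protected group. All messages fill the $t\,p_t$ coefficients of these layers. What does not fit is stored as in ordinary SMDC, with virtual message sizes $e_t$.
\item With no privacy, Theorem \ref{thm:2} is the theorem of \cite{yz}, and our converse uses their subset entropy inequality. The family whose region was found in \cite{gtly} has $z_k=k-1$ up to some index and $z_k=0$ afterwards. It is a special case of Theorem \ref{thm:2}.
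\end{enumerate}
\end{remark}

\section{The Achievability Proof}\label{sec:ach}

One scheme serves both Theorem \ref{thm:1} and Theorem \ref{thm:2}. We describe it alongside a running example, and then prove its feasibility, correctness and privacy.

\begin{proposition}\label{prop:ach}
Let $p_t,e_t,b_{t,n}\ge0$ be any numbers that satisfy \eqref{eq:b} and
\begin{align}
\sum_{t\le r}(t\,p_t+e_t)&\ge R(\cL_r), && r\in[N],\label{eq:c0}\\
\sum_{t=z+1}^r(t-z)\,p_t&\ge D(r,z), && z\in[N-1],\ r\in[z:N].\label{eq:c1}
\end{align}
Then $\mu_n=\sum_t(p_t+b_{t,n})$ and $\rho=\sum_t(t\,p_t+e_t)-R([K])$ are achievable.
\end{proposition}

For Theorem \ref{thm:1}, take $e_t=b_{t,n}=0$ and let $p$ be any nonnegative solution of \eqref{eq:LP}. If $(R,\Delta)$ is admissible, then $a$ is such a solution by \eqref{eq:rec}.

For Theorem \ref{thm:2}, take $p_t$ and $e_t$ from \eqref{eq:pE} and \eqref{eq:e}. Since $\sum_{t\le r}e_t=\max_{s\le r}E_s\ge E_r$, condition \eqref{eq:c0} holds, and $\rho=\max_sE_s-E_N$. For a sharp profile and $z\ge1$, we have $D(z,z)=0$ and $D(r,z)=p_{z+1}$ for $r>z$. Hence \eqref{eq:c1} holds.

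\begin{example}
\emph{A system with four nodes.} Let $N=4$ and $K=3$, with thresholds $(2,3,4)$ and rates $(2,3,3)$. Message $W_1$ is public, $W_2$ is hidden from one node, and $W_3$ is hidden from two nodes. The recursion gives $a_1=0$, $a_2=1$, and
\[
a_3=\max\Big\{\frac{3-1}{2},\frac{5-2}{3}\Big\}=1,\qquad a_4=\max\Big\{\frac{3-1}{2},\frac{8-5}{4}\Big\}=1.
\]
The optimal node size is $3$ and the optimal key rate is $9-8=1$. Superposition needs node size $\frac22+\frac32+\frac32=4$.
\end{example}

\subsection{The Achievable Algorithm}

\subsubsection{Initialization}
Fix $M$ and put
\[
m_k=\lfloor MR_k\rfloor,\quad P_t=\lceil Mp_t\rceil,\quad Q_t=\lceil Me_t\rceil,\quad B_{t,n}=\lceil Mb_{t,n}\rceil .
\]
Take a field $\F$ with more than $\max\{2^{K+N},\sum_{t,n}B_{t,n}\}$ elements. Choose distinct points $\gamma_1,\dots,\gamma_N\in\F$, and pairwise disjoint sets $\Gamma_{t,n}\subseteq\F$ with $|\Gamma_{t,n}|=B_{t,n}$.

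\emph{Layer $t$} consists of $P_t$ polynomials $g_{t,1},\dots,g_{t,P_t}$ of degree less than $t$, and one polynomial $\hat g_t$ with $Q_t$ coefficients. Their coefficients form a vector $\mathbf x_t\in\F^{d_t}$, where $d_t=tP_t+Q_t$. Let $\mathbf x=(\mathbf x_1,\dots,\mathbf x_N)\in\F^d$ and $m=m([K])$.

The master node also fixes a public matrix $\mathbf G\in\F^{m\times d}$, whose $k$-th block of rows $\mathbf G_k$ has $m_k$ rows. We call $\mathbf G$ \emph{layered} if, for every $k$, $\mathbf G_k$ is zero in the columns of all layers $t>t_k$. Subsection \ref{sec:feas} provides a suitable layered $\mathbf G$ of rank $m$.

\subsubsection{Placement Phase}
The master node forms the equations
\begin{equation}\label{eq:enc}
\mathbf G_k\mathbf x=W_k,\qquad k\in[K].
\end{equation}
It uses $m_0=d-m$ key symbols to pick a uniformly random solution $\mathbf x$, as in coset coding \cite{ow}. For every $t$, node $n$ stores $g_{t,i}(\gamma_n)$ for $i\in[P_t]$, and $\hat g_t(\gamma)$ for $\gamma\in\Gamma_{t,n}$. Thus $M_n=\sum_t(P_t+B_{t,n})$. As $M\to\infty$, the ratios $M_n/M$ and $m_0/M$ tend to the values in Proposition \ref{prop:ach}.

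\begin{example}
\emph{Encoding.} Here $M=1$ and the field $\mathbf{GF}(5)$ already suffice. Layers $2$, $3$ and $4$ are single polynomials $u,v,w$, with coefficients $u_i,v_i,w_i$. System \eqref{eq:enc} is
\[
W_1=(u_0,\ u_1),\qquad W_2=(v_0+u_1,\ v_1,\ v_2),\qquad W_3=(w_1+v_2,\ w_2,\ w_3).
\]
It is solved for $u$, then $v$, then $w$, and $w_0$ is the key. Node $n\in[4]$ stores $u(n),v(n),w(n)$.
\end{example}

\subsubsection{Retrieval Phase}
A reader of $t_k$ nodes interpolates the layers $1,\dots,t_k$ and outputs $\mathbf G_k\mathbf x$. In the example, three nodes yield $u$ and $v$, and hence $W_1$ and $W_2$.

\subsection{Feasibility}\label{sec:feas}

For $\cZ\subseteq[N]$, let $\cV_t(\cZ)\subseteq\F^{d_t}$ be the space of vectors $\mathbf x_t$ for which all layer-$t$ symbols stored in $\cZ$ are zero. Write $\nu_t(\cZ)$ for its dimension, and $\cV(\cZ)=\bigoplus_t\cV_t(\cZ)$. The polynomials of degree less than $t$ that vanish at $|\cZ|$ given points form a space of dimension $(t-|\cZ|)^+$. Hence
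\begin{equation}\label{eq:nu}
\nu_t(\emptyset)=d_t,\qquad \nu_t(\cZ)\ge(t-|\cZ|)^+P_t .
\end{equation}
Let $\mathbf G_{\cS}$ be the stack of the blocks $\mathbf G_k$, $k\in\cS$, and define
\begin{equation}\label{eq:phi}
\phi(\cS,\cZ)\triangleq\min_{0\le r\le N}\Big[m(\cS\setminus\cL_r)+\sum_{t\le r}\nu_t(\cZ)\Big].
\end{equation}

\begin{lemma}\label{lem:G}
There is a layered matrix $\mathbf G$ such that, for all $\cS\subseteq[K]$ and $\cZ\subseteq[N]$, the restriction of $\mathbf G_{\cS}$ to $\cV(\cZ)$ has rank at least $\phi(\cS,\cZ)$.
\end{lemma}

\begin{IEEEproof}
Regard the entries of $\mathbf G$ that are not forced to be zero as indeterminates. Fix $(\cS,\cZ)$ with $\phi=\phi(\cS,\cZ)>0$, and fix a basis of each $\cV_t(\cZ)$. Say that a row of $\mathbf G_k$, $k\in\cS$, is \emph{adjacent} to the basis vectors of the layers $t\le t_k$. By Hall's theorem (Appendix \ref{app:hall}), there are distinct rows $i_1,\dots,i_\phi$ of $\mathbf G_{\cS}$ and distinct basis vectors $\mathbf v_1,\dots,\mathbf v_\phi$ such that $i_j$ is adjacent to $\mathbf v_j$ for every $j$. Consider the polynomial
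\[
\Pi_{\cS,\cZ}\triangleq\det\big[(\text{row } i_j \text{ of }\mathbf G)\cdot\mathbf v_{j'}\big]_{j,j'\in[\phi]} .
\]

This polynomial is not zero. To see this, let row $i_j$ be a linear functional that is supported on the layer of $\mathbf v_j$, equals $1$ on $\mathbf v_j$, and equals $0$ on the other basis vectors of that layer. Adjacency makes this assignment layered, and it turns the matrix into the identity.

Each indeterminate lies in one row of $\mathbf G$, so $\Pi_{\cS,\cZ}$ has degree at most one in it. The product of all the polynomials $\Pi_{\cS,\cZ}$ is therefore nonzero, with degree at most $2^{K+N}<|\F|$ in each indeterminate. Such a polynomial has a nonzero value at some point over $\F$. This point is the required $\mathbf G$.
\end{IEEEproof}

By \eqref{eq:c0}, $\sum_{t\le r}d_t\ge MR(\cL_r)\ge m(\cL_r)$ for every $r$. So $\phi([K],\emptyset)=m$, and $\mathbf G$ has full row rank. Hence \eqref{eq:enc} has exactly $|\F|^{d-m}$ solutions for every value of the messages.

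\subsection{Proof of Correctness}

Let $|\cT|=t_k$ and $t\le t_k$. The nodes in $\cT$ hold at least $t$ values of each $g_{t,i}$, at distinct points. By \eqref{eq:b}, they hold $\sum_{n\in\cT}B_{t,n}\ge Me_t$ values of $\hat g_t$. This number is an integer, so it is at least $Q_t$. Interpolation therefore recovers $\mathbf x_t$. Since $\mathbf G$ is layered, $\mathbf x_1,\dots,\mathbf x_{t_k}$ determine $W_k$ without error.

\subsection{Proof of Privacy}

The messages are uniform and all solution sets of \eqref{eq:enc} have the same size, so $\mathbf x$ is uniform on $\F^d$. Given $Y_{\cZ}$, it is uniform on a coset of $\cV(\cZ)$. Thus $H(W_{\cS}|Y_{\cZ})$ is the rank of $\mathbf G_{\cS}$ on $\cV(\cZ)$, and Lemma \ref{lem:G} gives
\[
H(W_{\cS}|Y_{\cZ})\ge\phi(\cS,\cZ).
\]
For $\cZ=\emptyset$, condition \eqref{eq:priv} holds because the messages are independent. Let $z=|\cZ|\in[N-1]$. We claim that, for every $r\in[0:N]$,
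\begin{equation}\label{eq:claim}
\sum_{t\le r}\nu_t(\cZ)\ge M\big[\Delta(\cS,z)-R(\cS\setminus\cL_r)\big].
\end{equation}
For $r\ge z$, this follows from \eqref{eq:nu}, \eqref{eq:c1} and \eqref{eq:D}. For $r<z$, the bracket is at most $D(z,z)$, which is zero by \eqref{eq:c1}.

Since $m_k>MR_k-1$, \eqref{eq:phi} and \eqref{eq:claim} give $\phi(\cS,\cZ)\ge M\Delta(\cS,z)-K$. This proves \eqref{eq:priv}. If $\Delta(\cS,z)=R(\cS)$, the right side of \eqref{eq:claim} equals $MR(\cS\cap\cL_r)\ge m(\cS\cap\cL_r)$. Then $\phi(\cS,\cZ)=m(\cS)$, and $W_{\cS}$ is independent of $Y_{\cZ}$. Proposition \ref{prop:ach} is proved.

\begin{example}
\emph{Privacy.} The space $\cV(\{n\})$ contains the three vectors given by $u=x-n$, by $v=x-n$ and by $v=x(x-n)$. Their images under $\mathbf G_2$ are $(1,0,0)$, $(-n,1,0)$ and $(0,-n,1)$. These are independent, so node $n$ learns nothing about $W_2$. For two nodes $i,j$, put $\pi=(x-i)(x-j)$. The vectors $v=\pi$, $w=\pi$ and $w=x\pi$ have the independent images $(1,0,0)$, $(-i-j,1,0)$ and $(ij,-i-j,1)$ under $\mathbf G_3$. So two nodes learn nothing about $W_3$.
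\end{example}

\subsection{Superposition with Unequal Nodes: Proof of Theorem \ref{thm:3}}

Suppose first that all $R_k>0$. Apply \eqref{eq:cond} to consecutive indices. For $k\ge2$, either $z_k=k-1$ or $z_{k-1}=z_k=0$. So there is a $T\ge1$ with $z_k=0$ for $k\le T$ and $z_k=k-1$ for $k>T$. This profile is sharp, with $(p_t,e_t)=(0,R_t)$ for $t\le T$ and $(p_t,e_t)=(R_t,0)$ for $t>T$. By Theorem \ref{thm:2}, all achievable node sizes are obtained from a separate Reed--Solomon code for each $k\le T$ and a separate Shamir scheme for each $k>T$. This is superposition.

Now take the eight-node parameters, which satisfy \eqref{eq:cond}. Suppose message $k$ is encoded on its own. Given any $k-z_k$ nodes, choose $z_k$ further nodes. The latter know nothing about $W_k$, and the two sets together decode it. So any $k-z_k$ nodes devote a total size of at least $R_k$ to this message. Here $k-z_k$ equals $3,2,3$ for $k=3,5,8$. Superposition therefore needs $\mu_1+\mu_2+\mu_3\ge1+\frac32+1$.

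For the joint scheme, work over a field with at least seven elements. Call nodes $1,2,3$ \emph{small} and nodes $4,\dots,8$ \emph{large}. The master node draws keys $U_1,U_2$ and solves
\[
W_3=V_1,\qquad W_5=V_2+U_1,\qquad W_8=V_3+U_2
\]
for $V_1,V_2,V_3$. It takes the polynomial of degree at most two with values $V_1,V_2,V_3$ at three fixed points, and lets $Y_1,Y_2,Y_3$ be its values at three other points. This polynomial, $U_1$ and $U_2$ are independent and uniform. Any three of the six values are independent and determine the rest.

Each large node stores $V_1$ and one share of each of three Shamir schemes among the large nodes, with independent randomness. These schemes share $U_1$ with threshold $2$, $V_2$ with threshold $4$, and $U_2$ with threshold $5$. The node sizes are as claimed.

\emph{Correctness.} Three nodes either include a large node or are the three small nodes, so they obtain $W_3$. Five nodes include two large nodes, so they know $V_1$ and $U_1$. If they also include two small nodes, they interpolate $V_2$. Otherwise they include four large nodes and reconstruct $V_2$ from its shares. Either way they obtain $W_5$. All eight nodes obtain $V_3$ and $U_2$, and hence $W_8$.

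\emph{Privacy.} Shares below the threshold of a Shamir scheme are independent of its secret and of all the other variables above, so they can be ignored. Consider three nodes. If at most one is large, $U_1$ is unknown and masks $W_5$. Otherwise at most one is small and at most three are large. Their view is then covered by $V_1,U_1,U_2$ and one $Y_n$ with $n\le3$, and $V_2$ is independent of these. So $W_5$ is hidden. Consider five nodes. If one is small, $U_2$ is unknown and masks $W_8$. Otherwise their view is covered by $V_1,V_2,U_1,U_2$, and $V_3$ is independent of these. So $W_8$ is hidden. \hfill$\blacksquare$

\section{The Converse Proof}\label{sec:conv}

Take a sequence of schemes that achieves $(\mu_1,\dots,\mu_N,\rho)$. The joint entropies of $W_1,\dots,W_K,Y_1,\dots,Y_N$, divided by $M$, are bounded. Along a subsequence they converge to a polymatroid $h$. By the definitions and Fano's inequality,
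\begin{gather}
h(W_{\cS})=R(\cS),\qquad h(W_{\cL_r}|Y_{\cT})=0\ \text{ if }|\cT|\ge r,\qquad h(W_{\cS}|Y_{\cZ})\ge\Delta(\cS,|\cZ|),\label{eq:h1}\\
h(Y_n)\le\mu_n,\qquad h(Y_{[N]})-R([K])=h(Y_{[N]}|W_{[K]})\le\rho.\label{eq:h2}
\end{gather}
Nothing else about the schemes is used below.

\subsection{Converse of Theorem \ref{thm:1}}

Let $F(u)$ be the average of $h(Y_{\cT})$ over the sets with $|\cT|=u$. Put $\delta(u)=F(u)-F(u-1)$ for $u\in[N]$, and $\delta(N+1)=0$. For $u\le N$, $\delta(u)$ is the average of $h(Y_n|Y_{\cT})$ over $|\cT|=u-1$ and $n\notin\cT$. So $\delta$ is nonnegative and nonincreasing. This concavity goes back to Han \cite{han}, and was used for a single non-perfect secret in \cite{fhkp}. Define
\begin{equation}\label{eq:beta}
\beta_t\triangleq\delta(t)-\delta(t+1)\ge0,\qquad\text{so that}\qquad F(u)=\sum_{t=1}^N\min(u,t)\,\beta_t .
\end{equation}

\begin{lemma}\label{lem:beta}
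The numbers $\beta_t$ in \eqref{eq:beta} satisfy \eqref{eq:LP}.
\end{lemma}

\begin{IEEEproof}
Fix $z\le r$ and $\cS$, and let $\cC=\cS\cap\cL_r$. Define $F'$ and $\delta'$ in the same way as $F$ and $\delta$, but from the polymatroid $\cT\mapsto h(Y_{\cT}|W_{\cC})$. Any $r$ nodes determine $W_{\cC}$, so $F'(u)=F(u)-R(\cC)$ for $u\ge r$. This gives $\delta'(r+1)=\delta(r+1)$, where for $r=N$ both sides are zero by convention. Since $\delta'$ is nonincreasing,
\begin{equation}\label{eq:dd}
\delta'(u)\ge\delta(r+1),\qquad 1\le u\le r.
\end{equation}
For $|\cZ|=z$, \eqref{eq:h1} gives
\[
\Delta(\cS,z)-R(\cS\setminus\cL_r)\le h(W_{\cC}|Y_{\cZ})=h(Y_{\cZ}|W_{\cC})+R(\cC)-h(Y_{\cZ}).
\]
Average over $\cZ$ and substitute $R(\cC)=F(r)-F'(r)$. We obtain
\begin{align*}
\Delta(\cS,z)-R(\cS\setminus\cL_r)&\le\big[F(r)-F(z)\big]-\big[F'(r)-F'(z)\big]=\sum_{u=z+1}^r\big[\delta(u)-\delta'(u)\big]\\
&\overset{(a)}\le\sum_{u=z+1}^r\big[\delta(u)-\delta(r+1)\big]=\sum_{u=z+1}^r\sum_{t=u}^r\beta_t=\sum_{t=z+1}^r(t-z)\beta_t,
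\end{align*}
where (a) is \eqref{eq:dd}. Maximizing over $\cS$ completes the proof.
\end{IEEEproof}

The case $r=z$ shows that $(R,\Delta)$ is admissible. Since $\sum_t\beta_t=F(1)\le\frac1N\sum_n\mu_n$, the lemma also proves the converse for the capacity region. It remains to solve the linear program.

\begin{lemma}\label{lem:greedy}
Every nonnegative solution $\beta$ of \eqref{eq:LP} satisfies $\sum_t\min(u,t)\beta_t\ge\sum_t\min(u,t)a_t$ for all $u\in[N]$.
\end{lemma}

\begin{IEEEproof}
We turn $\beta$ into $a$ one coordinate at a time. Suppose $\beta_t=a_t$ for all $t<s$. By \eqref{eq:rec}, $a_s$ is the least nonnegative value of $\beta_s$ that meets the constraints with $r=s$. So $\epsilon=\beta_s-a_s\ge0$. Replace $\beta_s$ by $a_s$ and, if $s<N$, add $\epsilon s/(s+1)$ to $\beta_{s+1}$.

The constraints with $r\le s$ still hold. A constraint with $r>s$ and $z>s$ is unchanged. If $r>s$ and $z\le s$, its left side changes by
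\[
\epsilon\Big[\frac{s(s+1-z)}{s+1}-(s-z)\Big]=\frac{\epsilon z}{s+1}\ge0.
\]
So the new vector is again a solution. The objective does not increase, because $\frac{s}{s+1}\min(u,s+1)\le\min(u,s)$. After $N$ steps we reach $a$.
\end{IEEEproof}

Taking $u=1$ and $u=N$, and using \eqref{eq:beta} and \eqref{eq:h2}, we obtain the two bounds in \eqref{eq:thm1}. This proves Theorem \ref{thm:1}.

\begin{IEEEproof}[Proof of Corollary \ref{cor:2}]
Take all rates equal to one and $\Delta(\{k\},t_k-1)=1$. Then $D(r,0)=\kappa_1+\dots+\kappa_r$, and $D(r,z)=\min(\kappa_{z+1},1)$ for $1\le z<r$. The terms of \eqref{eq:rec} with $1\le z<r-1$ vanish, because these demands were met at step $z+1$. So \eqref{eq:rec} is the stated recursion, and the schemes of Section \ref{sec:ach} approach the ratio $\sum_ra_r$.

Conversely, take any multiple threshold scheme, and scale its entropy function so that $\min_kh(W_k)=1$. Then \eqref{eq:h1} holds with $R_k=h(W_k)\ge1$ and $\Delta(\{k\},t_k-1)=R_k$. The demands are at least those for unit rates. By Lemma \ref{lem:beta}, $\beta$ solves \eqref{eq:LP} for unit rates. Lemma \ref{lem:greedy} then gives $\max_nh(Y_n)\ge F(1)\ge\sum_ra_r$.
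\end{IEEEproof}

\subsection{Converse of Theorem \ref{thm:2}}

Averaging over the nodes would lose their individual sizes. Instead we show that the Shamir layers can be subtracted from \emph{any} scheme, and that what remains is a polymatroid. For $s\in[0:N]$ and $\cT\subseteq[N]$, define
\[
\psi_s(\cT)\triangleq h(Y_{\cT}|W_{\cL_s})-\sum_{t>s}p_t\min(|\cT|,t).
\]

\begin{lemma}\label{lem:peel}
Each $\psi_s$ is a polymatroid. Moreover, if $s<s'$ and $|\cT|=s'$, then
\begin{equation}\label{eq:step}
\psi_s(\cT)=\psi_{s'}(\cT)+E_{s'}-E_s .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Clearly $\psi_s(\emptyset)=0$. It suffices to check the elemental inequalities
\[
\psi_s(\{i\}|\cT)\ge\psi_s(\{i\}|\cT\cup\{j\}),\qquad \psi_s(\{i\}|[N]\setminus\{i\})\ge0,
\]
for distinct $i,j\notin\cT$. Put $t=|\cT|+1$. The difference of the two sides of the first inequality equals
\[
h(Y_i|Y_{\cT},W_{\cL_s})-h(Y_i|Y_{\cT},Y_j,W_{\cL_s})-p_t\,\mathbf 1[t>s].
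\]
If $t\le s$ or $p_t=0$, this is nonnegative by submodularity. Otherwise $|\cT|\ge s$, so the conditioning on $W_{\cL_s}$ can be dropped. Choose $\cS$ with $\Delta(\cS,t-1)=p_t$. By sharpness, $W_{\cS}$ is determined by $(Y_{\cT},Y_j)$, and also by $(Y_{\cT},Y_i)$. Hence
\[
h(Y_i|Y_{\cT})-h(Y_i|Y_{\cT},Y_j)\ge h(Y_i|Y_{\cT})-h(Y_i|Y_{\cT},W_{\cS})=h(W_{\cS}|Y_{\cT})\ge p_t .
\]

The left side of the second inequality is $h(Y_i|Y_{[N]\setminus\{i\}},W_{\cL_s})-p_N\mathbf 1[N>s]$. It is nonnegative if $s=N$ or $p_N=0$. Otherwise drop $W_{\cL_s}$ again, and choose $\cS$ with $\Delta(\cS,N-1)=p_N$. Then $h(Y_i|Y_{[N]\setminus\{i\}})\ge h(W_{\cS}|Y_{[N]\setminus\{i\}})\ge p_N$.

Finally, let $|\cT|=s'>s$. Then $Y_{\cT}$ determines $W_{\cL_{s'}}$, so
\[
\psi_s(\cT)-\psi_{s'}(\cT)=R(\cL_{s'})-R(\cL_s)-\sum_{s<t\le s'}t\,p_t=E_{s'}-E_s .
\]
\end{IEEEproof}

The bound on the key rate follows at once. The inequality $\psi_s([N])\ge0$ reads $h(Y_{[N]})\ge E_s+\sum_{t=1}^Nt\,p_t$. By \eqref{eq:h2}, $\rho\ge E_s-E_N$ for every $s$.

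For the node sizes, fix weights $\lambda_1,\dots,\lambda_N>0$. The function $x\mapsto\sum_n\min(\lambda_n/x,1)$ is continuous and nonincreasing on $x>0$. It equals $N$ at $x=\min_n\lambda_n$ and tends to zero. Let $f_t$ be the largest $x$ at which it equals $t$. Then
\begin{equation}\label{eq:f}
\sum_n\min(\lambda_n,f_t)=t f_t,\qquad \sum_n\lambda_n=f_1\ge f_2\ge\dots\ge f_N=\min_n\lambda_n .
\end{equation}
The next lemma is the subset entropy inequality of Yeung and Zhang \cite{yz}; see also \cite{jiang}. We need it for polymatroids, so a proof is included in Appendix \ref{app:yz}.

\begin{lemma}\label{lem:yz}
There are weights $c_t(\cT)\ge0$, for $t\in[N]$ and $|\cT|=t$, such that
\begin{equation}\label{eq:load}
\sum_{\cT}c_t(\cT)=f_t,\qquad\sum_{\cT\ni n}c_t(\cT)=\min(\lambda_n,f_t)\quad(n\in[N]),
\end{equation}
and such that $\langle c_t,\psi\rangle\triangleq\sum_{|\cT|=t}c_t(\cT)\psi(\cT)$ is nonincreasing in $t$ for every polymatroid $\psi$ on $[N]$.
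\end{lemma}

Let $s_1<\dots<s_J$ be the indices $t$ with $e_t>0$, and let $s_0=0$. By \eqref{eq:e}, $e_{s_j}=E_{s_j}-E_{s_{j-1}}$. Note that $c_1(\{n\})=\lambda_n$. Applying Lemma \ref{lem:yz} and \eqref{eq:step} alternately gives
\begin{align}
\sum_n\lambda_n\Big(\mu_n-\sum_tp_t\Big)\ge\langle c_1,\psi_0\rangle
&\ge\langle c_{s_1},\psi_0\rangle=f_{s_1}e_{s_1}+\langle c_{s_1},\psi_{s_1}\rangle\notag\\
&\ge f_{s_1}e_{s_1}+\langle c_{s_2},\psi_{s_1}\rangle\ge\dots\ge\sum_{t=1}^Nf_te_t .\label{eq:support}
\end{align}
The last step uses $\psi_{s_J}\ge0$, which also covers the case $J=0$.

Let $\mathcal P$ be the set of vectors $\mathbf y$ with $y_n\ge\sum_tb_{t,n}$ for some $b_{t,n}\ge0$ that satisfy \eqref{eq:b}. It is a closed, convex, upward closed subset of the nonnegative orthant. We claim that it has a point with $\sum_n\lambda_ny_n=\sum_tf_te_t$. For each $t$, let $j_t$ be the number of nodes with $\lambda_n>f_t$. By \eqref{eq:f}, the other nodes have total weight $(t-j_t)f_t$, and this is positive. Put $b_{t,n}=e_t/(t-j_t)$ on those other nodes, and $b_{t,n}=0$ on the rest. Then \eqref{eq:b} holds and $\sum_n\lambda_nb_{t,n}=f_te_t$, which proves the claim.

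Suppose that the vector $(\mu_n-\sum_tp_t)_{n\in[N]}$ is not in $\mathcal P$. Then some $\boldsymbol\lambda$ separates it strictly from $\mathcal P$, and $\boldsymbol\lambda\ge0$ because $\mathcal P$ is upward closed. Since $\mathcal P$ is nonnegative, adding a small constant to all entries of $\boldsymbol\lambda$ preserves the separation. For these positive weights, \eqref{eq:support} and the claim give a contradiction. Hence \eqref{eq:mu} and \eqref{eq:b} hold, and Theorem \ref{thm:2} is proved.

\section{Conclusion}

We determined the capacity region of multi-threshold secret sharing for every privacy profile, together with the least randomness. This gives the minimum sum rate of weakly secure SMDC and the optimal information ratio of multiple threshold schemes for all parameters. For unequal nodes, we found the entire region for sharp profiles, and we showed that the condition for sum-rate optimality of superposition does not in general extend to the whole region. We have not determined the region for unequal nodes under a general profile. The eight-node scheme of Theorem \ref{thm:3} is a natural starting point for that problem.

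\appendices
\section{The Matching Used in Lemma \ref{lem:G}}\label{app:hall}

Hall's theorem \cite{hall} states that a finite bipartite graph has a matching that covers its left side if and only if every set $\mathcal Q$ of left vertices has at least $|\mathcal Q|$ neighbors.

Take the $m(\cS)$ rows of $\mathbf G_{\cS}$ as left vertices and the basis vectors as right vertices, with the adjacency defined in Lemma \ref{lem:G}. The term $r=0$ of \eqref{eq:phi} shows that $\phi\le m(\cS)$. Add $m(\cS)-\phi$ dummy right vertices, each adjacent to every row.

Let $\mathcal Q$ be a nonempty set of rows, and let $r$ be the largest threshold of a message with a row in $\mathcal Q$. Then $|\mathcal Q|\le m(\cS\cap\cL_r)$. By \eqref{eq:phi}, the number of neighbors of $\mathcal Q$ is
\[
\sum_{t\le r}\nu_t(\cZ)+m(\cS)-\phi\ \ge\ m(\cS)-m(\cS\setminus\cL_r)=m(\cS\cap\cL_r).
\]
So all rows can be matched. At most $m(\cS)-\phi$ of them use dummy vertices, and at least $\phi$ are matched to basis vectors.

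\section{Proof of Lemma \ref{lem:yz}}\label{app:yz}

We construct $c_t$ for $t=N,N-1,\dots,1$. The choice $c_N([N])=f_N$ satisfies \eqref{eq:load}. Suppose $c_{t+1}$ is given, and put
\[
\theta=\frac{f_t}{f_{t+1}},\qquad \eta_n=\frac{\min(\lambda_n,f_t)}{\min(\lambda_n,f_{t+1})},\qquad \xi_n=\theta-\eta_n .
\]
Then $1\le\eta_n\le\theta$, so $\xi_n\ge0$.

By \eqref{eq:load}, a node with $\lambda_n\ge f_{t+1}$ belongs to every set in the support of $c_{t+1}$. Every other node has $\xi_n=\theta-1$. Hence $\sum_{n\in\cT}\xi_n$ takes the same value $\sigma$ on all sets $\cT$ of the support. Summing with the weights $c_{t+1}(\cT)$ and using \eqref{eq:f}, we get
\[
f_{t+1}\sigma=\sum_n\min(\lambda_n,f_{t+1})\,\xi_n=\theta(t+1)f_{t+1}-tf_t=f_t .
\]
So $\sigma=\theta$. For $|\cT'|=t$, define
\[
c_t(\cT')=\sum_{n\notin\cT'}\xi_n\,c_{t+1}(\cT'\cup\{n\}).
\]
The total weight is $\theta f_{t+1}=f_t$. The weight of the sets that contain $n$ is
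\[
\sum_{\cT\ni n}c_{t+1}(\cT)(\theta-\xi_n)=\eta_n\min(\lambda_n,f_{t+1})=\min(\lambda_n,f_t).
\]
Thus $c_t$ satisfies \eqref{eq:load}.

Let $\psi$ be a polymatroid and let $\cT$ be in the support of $c_{t+1}$. For $i\in\cT$, put $\omega_i=\psi(\{i\}|\cT\cap[i-1])\ge0$. Then $\psi(\cT)=\sum_{i\in\cT}\omega_i$, and submodularity gives $\psi(\cT\setminus\{n\})\ge\sum_{i\in\cT\setminus\{n\}}\omega_i$. Therefore
\[
\sum_{n\in\cT}\xi_n\,\psi(\cT\setminus\{n\})\ge\sum_{i\in\cT}(\theta-\xi_i)\,\omega_i=\sum_{i\in\cT}\eta_i\,\omega_i\ge\psi(\cT).
\]
Multiplying by $c_{t+1}(\cT)$ and summing over $\cT$ gives $\langle c_t,\psi\rangle\ge\langle c_{t+1},\psi\rangle$. \hfill$\blacksquare$

\end{document}
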